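\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Real}{Re}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\rr}{\mathbf r}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\HS}[1]{\lVert#1\rVert_{\mathrm{HS}}}

\begin{document}
\title{Sharp asymptotics of recoupling coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

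\begin{abstract}
We determine the leading asymptotics of the recoupling coefficients of the symmetric group $S_k$. Along every sequence of Young diagrams that converges to generic marginal spectra of a tripartite quantum state, the squared Hilbert--Schmidt norm is asymptotic to an explicit power of $k$. The coefficient is an explicit multiple of the probability density of these spectra. This is an analogue, with multiplicities, of Wigner's formula for the $6j$-symbol. For arbitrary diagrams at distance $\delta$ from the set of marginal spectra, we prove decay at a rate of at least a universal constant times $\delta^{3/2}$, and deduce a remainder term for strong subadditivity. Finally, we show that the power $3/2$ is optimal. These results sharpen both halves of a theorem of Christandl, \c{S}ahino\u{g}lu and Walter.
\end{abstract}

\maketitle

\section{Introduction}

How much of the geometry of quantum states can be read off from the representations of the symmetric group? For subsystems that do not overlap, the answer is well understood. The Kronecker coefficients decide which marginal spectra occur \cite{CM,Kly}, and their growth describes how often these spectra occur for a random state \cite{Heck,CDKW}.

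For overlapping subsystems, Christandl, \c{S}ahino\u{g}lu and Walter \cite{CSW} proved the following dichotomy. If six spectra belong to the marginals on $A$, $B$, $C$, $AB$, $BC$ and $ABC$ of a quantum state, then the recoupling coefficients of $S_k$ have norm at least $1/\poly(k)$ along \emph{some} sequence of Young diagrams converging to these spectra. Otherwise they decay exponentially. The proof bounds the squared norm by $\poly(k)e^{-k\delta^2/4}$, where $\delta$ is the distance to the set of compatible spectra. Alekseev, Christandl and Fraser \cite{ACF} gave a direct proof of the corresponding dichotomy for $\U(n)$, and complete hierarchies of compatibility criteria are now available \cite{Fra,HW}.

Much more is known for $\SU(2)$. There, Wigner's estimate of the squared $6j$-symbol by a classical probability density \cite{Wig} was refined by Ponzano and Regge \cite{PR} to an asymptotic formula, which Roberts proved \cite{Rob}. Reshetikhin \cite{Res} discusses its extension to multiplicity-free cases in higher rank. As is pointed out in \cite{ACF}, the dichotomy lacks this precision along dilations of fixed diagrams, and the obstacle is the presence of multiplicities.

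In this work we prove an asymptotic formula in the presence of multiplicities (Theorem~\ref{thm:wigner}). It holds for all local dimensions $a,b,c\ge2$, for all compatible spectra outside a semialgebraic set of lower dimension, and along \emph{every} approximating sequence. It gives both the power of $k$ and the constant. For three qubits, for instance, the squared norm grows like $k^{16}$. Wigner's estimate holds only after averaging over oscillations, whereas ours needs no averaging.

On the incompatible side, we prove the bound $\poly(k)e^{-k\delta^{3/2}/35}$ for all diagrams (Theorem~\ref{thm:decay}). This confines the coefficients of at least inverse polynomial size to within $k^{1/3+o(1)}$ boxes of the compatible region, where \cite{CSW} gives $k^{1/2+o(1)}$. The power $3/2$ is familiar from the Airy approximation of $\SU(2)$ symbols near a regular turning point \cite{PR,SG}, and it cannot be lowered (Theorem~\ref{thm:optimal}). We do not determine the exact exponential rate, nor the leading term at the exceptional spectra.

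Several of our tools have precedents. The expression of recoupling coefficients by projectors is from \cite{CSW}. Highest weight projectors and complexified group elements are used for large deviations in \cite{Keyl,BCV,FW}. Stationary phase for coherent states is standard for $\SU(2)$ spin networks \cite{LS,CoMa}. The principle that closed orbits of measure zero do not affect a leading term goes back to Duistermaat and Guillemin \cite{DG}. The main additional ingredients are a rigidity property of generic tripartite states and a deformation of the domain of integration that is guided by a minimax argument.

\section{Recoupling coefficients}\label{sec:rec}

Fix local dimensions $a,b,c\geq 2$ and put $N=abc$. Let
\[
\cS=\{A,B,C,AB,BC,ABC\},\qquad \cS_0=\cS\setminus\{ABC\},
\]
and let $n_S$ be the dimension of subsystem $S$. Operators on a subsystem are extended by the identity, and $\norm{\cdot}$ is the operator norm. Polynomials $\poly(k)$ depend only on $a,b,c$, and logarithms are natural.

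A \emph{label} of size $k$ is a tuple $x=(x_S)_{S\in\cS}=(\alpha,\beta,\gamma,\mu,\nu,\lambda)$ of Young diagrams with $k$ boxes, where $x_S$ has at most $n_S$ rows. We write $\bar x=x/k$. Let $[\xi]$ and $V_\xi$ be the irreducible representations of $S_k$ and $\U(n)$ with diagram $\xi$, and let $H^{\alpha\beta}_\mu$ be the multiplicity space of $[\mu]$ in $[\alpha]\otimes[\beta]$. The \emph{recoupling coefficient}
\[
R(x)\colon H^{\mu\gamma}_\lambda\otimes H^{\alpha\beta}_\mu\to H^{\alpha\nu}_\lambda\otimes H^{\beta\gamma}_\nu
\]
is the indicated block of the unitary that relates the two bracketings of $[\alpha]\otimes[\beta]\otimes[\gamma]$.

By Schur--Weyl duality, $(\CC^{n})^{\otimes k}=\bigoplus_\xi[\xi]\otimes V_\xi$. Let $P_S$ be the projector onto the summand $\xi=x_S$ for the $k$ copies of $S$. These projectors commute, with the exception of the pair $P_{AB},P_{BC}$. Thus
\[
T=P_{ABC}P_{AB}P_AP_BP_CP_{BC}
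\]
is a product of two projectors, and $\tr T=\HS{T}^2$. It is shown in \cite[Section~2]{CSW} that $T$ equals $R(x)^\dagger$ tensored with the identity on $[\lambda]\otimes V_\alpha\otimes V_\beta\otimes V_\gamma$, up to isometries. The multiplicity spaces have dimension at most $\poly(k)$, so
\begin{equation}\label{eq:norms}
\HS{R(x)}\le\poly(k)\norm{T}.
\end{equation}

For a state $\rho$ on $ABC$, let $\rr(\rho)=(\spec\rho_S)_{S\in\cS}$, with eigenvalues in decreasing order. The image $\Sigma$ of $\rr$ is the set of \emph{compatible spectra}. Dropping the last entry of each spectrum identifies the ambient affine space with $\RR^m$, where
\[
m=m_0+N-1,\qquad m_0=\sum_{S\in\cS_0}(n_S-1)=ab+bc+a+b+c-5.
\]
Densities will refer to Lebesgue measure in these coordinates. A \emph{random state} is distributed according to normalized Lebesgue measure on the set of states. Equivalently \cite{ZS}, it is the marginal $\psi_{ABC}$ of a uniformly random unit vector $\psi\in\CC^N\otimes\CC^N$. We call the second factor $D$.

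\begin{lem}\label{lem:weak}
The numbers
\begin{equation}\label{eq:w}
w_k(x):=\frac{\dim V_\alpha\dim V_\beta\dim V_\gamma\dim V_\lambda}{\binom{k+N^2-1}{k}}\,\HS{R(x)}^2
\end{equation}
satisfy $w_k(x)=\int\langle\psi^{\otimes k}|T|\psi^{\otimes k}\rangle\,d\psi$. The measures $\sum_xw_k(x)\delta_{\bar x}$ converge weakly to the law of $\rr(\rho)$ for a random state $\rho$.
\end{lem}

\begin{proof}
The average of $|\psi\rangle\langle\psi|^{\otimes k}$ is the projector onto the symmetric subspace, divided by its dimension $\binom{k+N^2-1}{k}$. The partial trace of this projector over the copies of $D$ acts on $[\lambda]\otimes V_\lambda$ as $\dim V_\lambda/\dim[\lambda]$. This gives the integral formula, which shows in turn that $\sum_xw_k(x)=1$.

For weak convergence it suffices to test products $\prod_Sf_S(r_S)$ of continuous functions. Summing over $x$ replaces each $P_S$ by $\hat f_S=\sum_{x_S}f_S(\bar x_S)P_S$. Spectrum estimation \cite{KW} gives $(\hat f_S-f_S(\spec\psi_S))\psi^{\otimes k}\to0$ in norm for every $\psi$. Apply this to one factor at a time and use dominated convergence.
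\end{proof}

\subsection*{Highest weight projectors}

Let $v\in V_\xi$ be a unit highest weight vector. For $u\in\U(n)$, put $v_u=uv$, and let $P^u$ be the projector onto $[\xi]\otimes\CC v_u$. By Schur orthogonality, the projector $P$ onto $[\xi]\otimes V_\xi$ and the projectors $P^u$ satisfy
\begin{equation}\label{eq:schur}
P=\dim V_\xi\int_{\U(n)}P^u\,du,\qquad
P^u=\dim V_\xi\int_{\U(n)}\langle v_u|g^{-1}|v_u\rangle\,g^{\otimes k}\,dg.
\end{equation}
If $\Delta_j$ denotes the $j$-th leading principal minor and $\xi_{n+1}=0$, then
\begin{equation}\label{eq:minors}
\langle v_u|g|v_u\rangle=\prod_{j=1}^n\Delta_j(u^{-1}gu)^{\xi_j-\xi_{j+1}}\qquad(g\in\mathrm{GL}_n(\CC)).
\end{equation}

\section{Rigidity of generic quantum marginals}\label{sec:rigid}

We call $\rho$ \emph{nondegenerate} if each of the six marginals $\rho_S$ has simple, positive spectrum. Almost every state is nondegenerate, and $\rr$ is smooth at such states.

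\begin{dfn}[Rigid states]
A nondegenerate state $\rho$ is \emph{rigid} if the following two conditions hold.
\begin{enumerate}
\item[(R1)] If unitaries $g_S$ on $S$ commute with $\rho_S$ for $S\in\cS_0$, and $W=g_{AB}g_Ag_Bg_Cg_{BC}$ commutes with $\rho$, then all $g_S$ are scalar.
\item[(R2)] If Hermitian operators $h_S$ on $S$ commute with $\rho_S$ for $S\in\cS_0$, and $W=\sum_{S\in\cS_0}h_S$ commutes with $\rho$, then all $h_S$ are scalar.
\end{enumerate}
\end{dfn}

Condition (R2) says exactly that $\rr$ is a submersion at $\rho$. Indeed, by first-order perturbation theory, a linear relation among the differentials of the eigenvalues is a family $(h_S)_{S\in\cS}$ with $[h_S,\rho_S]=0$ whose sum is scalar.

To prove that rigidity is generic, we vary $\rho$ while keeping $\rho_{AB}$ and $\rho_{BC}$ fixed. The available directions are the Hermitian elements of
\[
\cE=\mathfrak{sl}_a\otimes\mathfrak{gl}_b\otimes\mathfrak{sl}_c\subset\mathfrak{gl}_N(\CC).
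\]

\begin{lem}\label{lem:rank}
For every non-scalar $W\in\mathfrak{gl}_N(\CC)$, the map $Z\mapsto[W,Z]$ on $\cE$ has rank greater than $m_0$.
\end{lem}

\begin{proof}
The set on which the rank is minimal is closed in $\mathbb P(\mathfrak{gl}_N/\CC1)$ and invariant under conjugation by $\mathrm{GL}_a\times\mathrm{GL}_b\times\mathrm{GL}_c$. By Borel's fixed point theorem it contains a highest weight line. Now $\mathfrak{gl}_N/\CC1$ is the sum of the seven inequivalent irreducible representations $\bigotimes_{X\in J}\mathfrak{sl}_{n_X}$, where $\emptyset\ne J\subseteq\{A,B,C\}$. We may therefore assume that $W=|f\rangle\langle l|$ on $J$, tensored with the identity, where $f$ and $l$ are the first and last product basis vectors of $J$.

Write $\cE=\cE_J\otimes\cE_{J^c}$ and $e=|J\cap\{A,C\}|$. Consider the entries of the first column and the last row as linear functionals. On $\mathfrak{gl}_n$ and $\mathfrak{sl}_n$ they are independent, apart from the entry that they share and the relation $Z_{11}=-Z_{22}$ on $\mathfrak{sl}_2$. On $\cE_J$, the corresponding $2n_J$ functionals are thus elements of a product basis up to sign, with at most $2^e$ coincidences. The commutator $[|f\rangle\langle l|,Z]$ determines the pair $(Z|f\rangle,\langle l|Z)$ up to a multiple of $(|f\rangle,\langle l|)$. Hence the rank is at least
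\[
(2n_J-2^e-1)\dim\cE_{J^c}.
\]
For $J=A,B,AB,AC,ABC$, the first factor is at least $n_J$ times $\frac12,1,\frac54,\frac34,\frac{11}8$, respectively. The other two cases are symmetric. Since $\dim\mathfrak{sl}_n\ge\frac32n$ and $\dim\mathfrak{gl}_b\ge2b$, the rank is always at least $\frac{11}8N$.

On the other hand, $m_0\le\frac54N-1$. Equality holds for $a=b=c=2$, and raising one dimension increases $m_0$ by at most $\frac54$ times the increase of $N$.
\end{proof}

\begin{prp}\label{prp:rigid}
Almost every state is rigid.
\end{prp}

\begin{proof}
Fix $\rho_{AB}$ and $\rho_{BC}$ so that the five marginals indexed by $\cS_0$ have simple spectrum. The operators $W$ in (R1), modulo phases, then form a fixed semialgebraic family of dimension at most $m_0$. So do those in (R2), modulo scalars. By Lemma~\ref{lem:rank}, each non-scalar $W$ imposes more than $m_0$ independent real affine conditions $[W,\rho]=0$ on the states with these marginals. By counting dimensions and applying Fubini's theorem, almost every $\rho$ commutes only with the scalar members of the two families.

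For almost every $\rho$, moreover, no entry of $\rho_{AB}$ vanishes in the product of the eigenbases of $\rho_A$ and $\rho_B$. This is because each entry is a non-constant affine function of $\rho$ once $\rho_A$ and $\rho_B$ are fixed. A product unitary that commutes with $\rho_{AB}$ is diagonal in this basis, and hence scalar. The same holds for $BC$.

Suppose now that $W$ in (R1) is scalar. Then $g_{AB}g_A$ is proportional to $(g_Bg_Cg_{BC})^{-1}$, so both act on $B$ alone. Thus $g_{AB}=g_A^{-1}\otimes y$ and $g_{BC}=y'\otimes g_C^{-1}$ are product unitaries, and therefore scalar. It follows that $g_A$, $g_C$ and finally $g_B$ are scalar. If $W$ in (R2) is scalar, then $e^{ith_{AB}}$ and $e^{ith_{BC}}$ are product unitaries for the same reason, and we conclude in the same way.
\end{proof}

The set $\mathcal B$ of non-rigid states is semialgebraic and null, so $\dim\mathcal B<N^2-1$. Let $\mathcal Z$ be the closure of the set of $r\in\Sigma$ for which at least one of the following holds:
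\begin{itemize}
\item some $r_S$ has a zero or a repeated entry;
\item $r$ is a critical value of $\rr$ on the nondegenerate states;
\item $\dim(\mathcal B\cap\rr^{-1}(r))\ge N^2-1-m$.
\end{itemize}
By the semialgebraic Sard theorem and the theorem on dimensions of fibers \cite[Chapters 2 and 9]{BCR}, $\mathcal Z$ is semialgebraic of dimension less than $m$. We call the points of $\Sigma^\circ=\Sigma\setminus\mathcal Z$ \emph{generic}.

The set $\Sigma^\circ$ is open in $\RR^m$, and $\rr$ is a proper submersion over it. Since $\rr$ is a submersion almost everywhere, $\rr^{-1}(\mathcal Z)$ is null. Hence $\Sigma^\circ$ is dense in $\Sigma$, and the spectra of a random state lie in $\Sigma^\circ$ almost surely. Their law has a smooth, positive density $p$ on $\Sigma^\circ$.

\section{Recoupling coefficients and eigenvalue distributions}

For a spectrum $s$, put $\vol(s)=\prod_{i<j}(s_i-s_j)/(j-i)$. Let
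\[
\kappa=\binom N2-\binom a2-\binom b2-\binom c2-m_0.
\]

\begin{thm}\label{thm:wigner}
As $k\to\infty$, uniformly over all labels $x$ of size $k$ with $\bar x$ in a fixed compact subset of $\Sigma^\circ$,
\begin{equation}\label{eq:wigner}
\HS{R(x)}^2=\bigl(1+o(1)\bigr)\,\frac{p(\bar x)\;k^{\kappa}}{(N^2-1)!\,\vol(\bar\alpha)\vol(\bar\beta)\vol(\bar\gamma)\vol(\bar\lambda)}.
\end{equation}
\end{thm}

We use two forms of stationary phase \cite[Theorems 7.7.1, 7.7.5, 7.7.12 and Lemma 7.7.8]{Hor}. Let $I_k(t)=\int_{\RR^\ell}\chi(y,t)e^{k\Phi(y,t)}dy$, where $\chi$ and $\Phi$ are smooth, $\chi$ has compact support, and $\Real\Phi\le0$.
\begin{enumerate}
\item[(S1)] If $\Real\Phi$ and $\partial_y\Phi$ have no common zero on the support of $\chi$, then $I_k(t)=O(k^{-n})$ for all $n$.
\item[(S2)] If both vanish at $(0,t_0)$, if $\partial_y^2\Phi$ is invertible there, and if $\chi$ is supported close enough to this point, then $I_k(t)=O(k^{-\ell/2})$. If in addition $\Phi$ and $\partial_y\Phi$ vanish at $(0,t)$ for all $t$, then $k^{\ell/2}I_k(t)$ converges to a continuous function.
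\end{enumerate}
All of these statements are uniform in $t$.

\begin{proof}
Fix $r\in\Sigma^\circ$ and any sequence of labels with $k\to\infty$ and $\bar x\to r$. We first show that $k^mw_k(x)$ has a limit depending only on $r$, and then identify it.

\smallskip\noindent\emph{Step 1: An integral formula.}
On the symmetric subspace, $P_{ABC}$ agrees with the projector $P_D$ for the diagram $\lambda$. In this proof, $S$ therefore runs over $AB,A,B,C,D,BC$, with $x_D=\lambda$ and $r_D=r_{ABC}$. Inserting \eqref{eq:schur} and \eqref{eq:minors} into Lemma~\ref{lem:weak} gives
\begin{equation}\label{eq:integral}
w_k(x)=\prod_S(\dim V_{x_S})^2\int_Me^{k\Phi_{\bar x}}.
\end{equation}
Here $M$ is the compact manifold of tuples $(\psi,u,g)$ with $\psi\in\mathbb P(\CC^N\otimes\CC^N)$, $u_S\in\U(n_S)/\U(1)^{n_S}$ and $g_S\in\mathrm{PU}(n_S)$. With $g_0=g_Ag_Bg_Cg_D$ and $W=g_{AB}g_0g_{BC}$, the phase is
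\[
\Phi_r=\log\langle\psi|W|\psi\rangle+\sum_S\sum_j(r_{S,j}-r_{S,j+1})\log\Delta_j(u_S^{-1}g_S^{-1}u_S).
\]
It is defined locally, away from zeros of the arguments, by choosing unitary lifts and branches of the logarithm. The integrand in \eqref{eq:integral} does not depend on these choices. Put
\[
f=\sum_Sn_S(n_S-1),\qquad d=2N^2-2-m,\qquad \ell=2f+2m.
\]
Then $\dim M=d+\ell$. By Weyl's dimension formula, the prefactor in \eqref{eq:integral} is asymptotic to $k^f\prod_S\vol(r_S)^2$. We must thus show that $k^{\ell/2}\int_Me^{k\Phi_{\bar x}}$ converges.

\smallskip\noindent\emph{Step 2: The critical set.}
Let $\sigma_S=u_S\diag(r_S)u_S^{-1}$, and define $\epsilon,\eta\ge0$ by
\[
\epsilon^2=1-|\langle\psi|W|\psi\rangle|^2+\sum_S\HS{[g_S,\sigma_S]}^2,\qquad
\eta=\sum_S\HS{\psi_S-\sigma_S}.
\]
A unitary $g$ with lower left $(n-j)\times j$ block $G$ has $|\Delta_j(g)|^2=\det(1-G^\dagger G)$. The entries of each $r_S$ are distinct, so $\Real\Phi_r\le0$, with equality exactly where $\epsilon=0$. Near this set,
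\begin{equation}\label{eq:compare}
-\Real\Phi_r\asymp\epsilon^2,\qquad \epsilon+\norm{d\Phi_r}\asymp\epsilon+\eta,
\end{equation}
where $\asymp$ means equality up to bounded positive factors.

To check the second relation, note that the derivatives in $\psi$ and $u$ vanish where $\epsilon=0$, and are $O(\epsilon)$ nearby. Next let $X$ be anti-Hermitian. Differentiate along $e^{tX}g_{S}$ if $S=AB$, and along $g_Se^{tX}$ otherwise. With $\phi=g_{BC}\psi$, the result is
\begin{align*}
&\tr X(\psi_S-\sigma_S)+O(\epsilon)&&(S=AB,BC),\\
&\tr X(\phi_S-\sigma_S)+O(\epsilon)&&(S=A,B,C,D).
\end{align*}
Finally, $\phi_{AD}=\psi_{AD}$ and $\phi_{BC}-\psi_{BC}=O(\epsilon+\HS{\psi_{BC}-\sigma_{BC}})$. This proves \eqref{eq:compare}.

Thus $\Real\Phi_r$ and $d\Phi_r$ vanish together exactly on
\[
\cC_r=\{\psi_S=\sigma_S\text{ and }[g_S,\sigma_S]=0\text{ for all }S,\ W\psi\in\CC\psi\}.
\]
This set projects to $F_r=\{\psi:\rr(\psi_{ABC})=r\}$. The latter is a manifold of dimension $d$, because $r$ is a regular value and $\psi\mapsto\psi_{ABC}$ is a submersion at states of full rank. The subset $\cC_r^0\subseteq\cC_r$ on which all $g_S=1$ is a copy of $F_r$.

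\smallskip\noindent\emph{Step 3: The Hessian.}
We claim that the Hessian of $\Phi_r$ has rank at least $\ell$ at every point of $\cC_r$. Its real part is negative semidefinite, so its kernel is spanned by real vectors. Consider a curve in $M$, with parameter $t$, whose initial velocity $(\dot\psi,\dot u,\dot g)$ lies in the kernel. Along it, $\Real\Phi_r=O(t^3)$ and $d\Phi_r=O(t^2)$. By \eqref{eq:compare}, both $\epsilon$ and $\eta$ are $o(t)$. The velocity therefore satisfies the linearized equations of $\cC_r$. In particular, $\dot\psi$ is tangent to $F_r$.

It remains to show that the velocity vanishes if $\dot\psi=0$. In that case $\dot\sigma_S=0$, so $\dot u_S=0$. Also $\dot g_S=ig_Sh_S$, where $h_S$ is Hermitian and commutes with $\sigma_S$, hence with $g_S$. We have $W^{-1}\dot W=ig_{BC}^{-1}hg_{BC}$, where
\[
h=g_0^{-1}h_{AB}g_0+h_A+h_B+h_C+h_D+h_{BC}.
\]
The linearized equation $\dot W\psi\in\CC\psi$ says that $\phi$ is an eigenvector of $h$. Since $\phi$ is proportional to $g_0^{-1}g_{AB}^{-1}\psi$, its marginal on $AB$ is $g_0^{-1}\sigma_{AB}g_0$. Its other five marginals are the $\sigma_S$. Hence $\phi\in F_r$, and each summand of $h$ commutes with the corresponding marginal of $\phi$.

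Tracing out $D$ in $[h,|\phi\rangle\langle\phi|]=0$ shows that $h-h_D$ commutes with $\phi_{ABC}$. This state satisfies (R2), as $r$ is a regular value. So $h_S$ is scalar for $S\ne D$. Then $h_D$ is scalar as well, since $\phi_D$ is invertible. Thus $\dot g=0$ in the projective groups, and the claim follows.

The same argument shows that the semialgebraic map $\cC_r\to F_r$ has finite fibers, since a fiber cannot contain a regular curve. At a point of $\cC_r\setminus\cC_r^0$, the state $\psi_{ABC}$ violates (R1). Here we use again that $g_D$ is scalar if the other $g_S$ are. Since $r\notin\mathcal Z$, and the purifications of a state of full rank form a manifold of dimension $N^2-1$, we obtain
\begin{equation}\label{eq:small}
\dim(\cC_r\setminus\cC_r^0)<d.
\end{equation}

\smallskip\noindent\emph{Step 4: Local contributions.}
Use a partition of unity that depends only on $r$. Away from $\{\epsilon=0\}$, the integrand is exponentially small. Near this set but away from $\cC_r$, (S1) applies. Two kinds of points remain.

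Consider first a point of $\cC^0_r$. The sets $\cC^0_{r'}$, for $r'$ near $r$, form a smooth family of $d$-dimensional submanifolds. With the lifts $g_S=1$ and principal logarithms, $\Phi_{r'}$ and $d\Phi_{r'}$ vanish on $\cC^0_{r'}$. Choose coordinates $(y,z)\in\RR^\ell\times\RR^d$, depending smoothly on $r'$, in which $\cC^0_{r'}=\{y=0\}$. By Step~3, $\partial_y^2\Phi_r$ is invertible. Apply (S2) with parameters $(z,r')$ and integrate over $z$. The contribution is $k^{-\ell/2}$ times a quantity whose limit depends only on $r$.

Now consider a small neighborhood, disjoint from $\cC_r^0$, of a point in $\cC_r\setminus\cC^0_r$. Let $\ell'\ge\ell$ be the rank of the Hessian at this point. A symmetric matrix of rank $\ell'$ has an invertible principal submatrix of that size. We can thus split the coordinates as $(y,z)$ with $y\in\RR^{\ell'}$ and $\partial^2_y\Phi_r$ invertible. By (S2), the integral over $y$ is $O(k^{-\ell'/2})$, uniformly in $z$ and $\bar x$. This is negligible if $\ell'>\ell$.

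If $\ell'=\ell$, then $z\in\RR^d$. By \eqref{eq:small}, the part of $\cC_r$ in the support of the amplitude projects to a compact null set of values of $z$. Given $\theta>0$, choose a smooth function $0\le\chi(z)\le1$ that equals $1$ near this set and has integral at most $\theta$. The part of the integral with the factor $\chi$ is $O(\theta k^{-\ell/2})$, with a constant independent of $\theta$. The part with $1-\chi$ decays faster than any power, by (S1) in all the variables $(y,z)$. As $\theta$ is arbitrary, the contribution is $o(k^{-\ell/2})$.

\smallskip\noindent\emph{Step 5: The constant.}
We have shown that $k^mw_k(x)$ tends to a limit $L(r)$ whenever $\bar x\to r\in\Sigma^\circ$. Since this holds along every sequence, $L$ is continuous and the convergence is locally uniform. The points $\bar x$ in $\Sigma^\circ$ are exactly its points in the lattice $k^{-1}\mathbb Z^m$. For continuous $\varphi$ with compact support in $\Sigma^\circ$, Riemann summation therefore gives $\sum_xw_k(x)\varphi(\bar x)\to\int\varphi L$. Lemma~\ref{lem:weak} now implies $L=p$. Formula \eqref{eq:wigner} follows from \eqref{eq:w} and Weyl's dimension formula.
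\end{proof}

The theorem applies in particular to dilations of a fixed label. It also contains the first half of the dichotomy in \cite{CSW}, with a definite exponent.

\begin{cor}\label{cor:rays}
If $x$ is a label with $\bar x\in\Sigma^\circ$, then $n^{-\kappa}\HS{R(nx)}^2$ has a finite, positive limit as $n\to\infty$. For every $r\in\Sigma$, there are labels of size $k\to\infty$ with $\bar x\to r$ and $\HS{R(x)}^2=k^{\kappa+o(1)}$.
\end{cor}

\begin{proof}
The first claim is a special case of \eqref{eq:wigner}. For the second, approximate $r$ by points of $\Sigma^\circ$ and take a sufficiently slow diagonal sequence.
\end{proof}

It is instructive to compare with $\SU(2)$. There, a tetrahedron and its mirror image give contributions of equal size, which interfere to produce the cosine of Ponzano and Regge \cite{Rob}. Here, interference could only come from $\cC_r\setminus\cC_r^0$, and rigidity makes this set too small to affect the leading term.

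\section{Decay away from the compatible spectra}\label{sec:decay}

We now allow arbitrary labels. As in \cite{CSW}, we measure incompatibility by
\[
\delta(r)=\min_\rho\max_{S\in\cS}\norm{r_S-\spec\rho_S}_1\le2 .
\]

\begin{thm}\label{thm:decay}
For every label $x$ of size $k$,
\[
\HS{R(x)}^2\le\poly(k)\exp\bigl(-k\,\delta(\bar x)^{3/2}/35\bigr).
\]
\end{thm}

In particular, $\HS{R(x)}\ge1/\poly(k)$ forces $k\delta(\bar x)=O(k^{1/3}\log^{2/3}k)$.

The proof rests on two estimates for a single system. Let $\xi$ be a diagram with $k$ boxes and at most $n$ rows, let $s=\xi/k$, and let $u\in\U(n)$. Write $\Pi_j$ for the projector onto the span of the first $j$ columns of $u$. For Hermitian $H$, put
\[
\sigma=\sum_{j=1}^n(s_j-s_{j+1})\Pi_j,\qquad
\cV(H)=\sum_{j=1}^n(s_j-s_{j+1})\HS{\Pi_j^\perp H\Pi_j}^2 .
\]
Then $\sigma$ is a state with spectrum $s$, and $\cV$ is a nonnegative quadratic form.

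\begin{lem}\label{lem:single}
\textup{(a)} For every Hermitian $H$,
\[
\tfrac1k\log\norm{e^{-H}v_u}\le-\tr\sigma H+\cV(H)+\tfrac43\norm H^3.
\]
\textup{(b)} For every state $\omega$ and every $0\le\tau\le\frac12$, there is a Hermitian $H$ with $\norm H\le\tau$ and
\[
\tr(\sigma-\omega)H-\cV(H)\ge\tau\norm{s-\spec\omega}_1.
\]
\end{lem}

\begin{proof}
(a) Let $f_j(t)=\log\Delta_j(u^{-1}e^{tH}u)$. By \eqref{eq:minors}, the left-hand side is $\frac12\sum_j(s_j-s_{j+1})f_j(-2)$. Let $\Pi=\Pi(t)$ project onto the image of $e^{tH/2}\Pi_j$, and put $G=\Pi^\perp H\Pi$. Then $\dot\Pi=\frac12(G+G^\dagger)$, and
\[
f_j'=\tr\Pi H,\qquad f_j''=\tr G^\dagger G,\qquad f_j'''=\tr(GG^\dagger-G^\dagger G)H.
\]
Hence $|f_j'''|\le2j\norm H^3$. Taylor's formula and $\sum_jj(s_j-s_{j+1})=1$ give the claim.

(b) Let $\omega_1\ge\dots\ge\omega_n$ be the eigenvalues of $\omega$, and let $I=\{i:\omega_i>s_i\}$. Put $\Pi_0=0$. Wielandt's minimax principle \cite[Theorem III.3.5]{Bha} provides orthonormal vectors $e_i\in\ker\Pi_{i-1}$, for $i\in I$, with $\sum_{I}\langle e_i|\omega|e_i\rangle\ge\sum_I\omega_i$. Let $\Pi$ project onto their span. The operator $X=\Pi_j\Pi\Pi_j$ has rank at most $|I\cap\{1,\dots,j\}|$, and
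\[
\tr\Pi_j\Pi+\HS{\Pi_j^\perp\Pi\Pi_j}^2=\tr(2X-X^2)\le\rank X.
\]
Summing with the weights $s_j-s_{j+1}$ gives $\tr\sigma\Pi+\cV(\Pi)\le\sum_Is_i$. Take $H=\tau(1-2\Pi)$. Since $\cV(H)=4\tau^2\cV(\Pi)\le2\tau\cV(\Pi)$, we find
\[
\tr(\sigma-\omega)H-\cV(H)\ge2\tau\sum_{i\in I}(\omega_i-s_i)=\tau\norm{s-\spec\omega}_1.\qedhere
\]
\end{proof}

Part (b) absorbs the quadratic term of part (a) at no cost, even for degenerate spectra. Only cubic errors will remain, and they lead to the power $3/2$.

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Put $\delta=\delta(\bar x)$ and $\tau=\sqrt\delta/52$, so that $\tau<1/36$. Let $\mathcal H$ be the compact convex set of Hermitian families $H=(H_S)_{S\in\cS}$ with $\norm{H_S}\le\tau$. For unitaries $u=(u_S)_{S\in\cS}$, define $\sigma_S$ and $\cV_S$ as above from $x_S$ and $u_S$. Let
\begin{align*}
J_u(H)&=\sum_S\bigl(\tr\sigma_SH_S-\cV_S(H_S)\bigr)-\lambda_{\max}\Bigl(\sum_SH_S\Bigr)\\
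&=\min_\rho\sum_S\bigl(\tr(\sigma_S-\rho_S)H_S-\cV_S(H_S)\bigr).
\end{align*}
The last sum is concave in $H$ and affine in $\rho$. By the minimax theorem and Lemma~\ref{lem:single}(b),
\begin{equation}\label{eq:minimax}
\max_{H\in\mathcal H}J_u(H)\ge\tau\delta\qquad\text{for all }u.
\end{equation}

Next let $E=e^{H_{ABC}}e^{H_{AB}}e^{H_A}e^{H_B}e^{H_C}e^{H_{BC}}$. The power series of $E^\dagger E$ and $\exp(2\sum_SH_S)$ agree through second order. Indeed, their difference in that order is both Hermitian and a real combination of commutators of Hermitian operators. The higher terms of each series have total norm at most $(12\tau)^3e^{12\tau}/6$. Since $\norm{\exp(2\sum_SH_S)}\ge e^{-12\tau}$ and $e^{24\tau}<2$, we get
\begin{equation}\label{eq:product}
\log\norm E\le\lambda_{\max}\Bigl(\sum_SH_S\Bigr)+576\tau^3.
\end{equation}

By \eqref{eq:norms} and the first formula in \eqref{eq:schur}, it suffices to bound, uniformly in $u$, the product obtained from $T$ by replacing each $P_S$ with $P^{u_S}$. Apply the second formula in \eqref{eq:schur} to the four middle factors. Up to a factor at most $\poly(k)$, the product becomes $\int_KF(g)\,dg$, where $K=\U(ab)\times\U(a)\times\U(b)\times\U(c)$ and
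\[
F(g)=\prod_{S=AB,A,B,C}\langle v_{u_S}|g_S^{-1}|v_{u_S}\rangle\cdot
P^{u_{ABC}}(g_{AB}g_Ag_Bg_C)^{\otimes k}P^{u_{BC}}.
\]
The function $F$ is holomorphic on the complexification $K_\CC$. We will move the domain of integration into $K_\CC$.

For $g\in K$, define $u(g)$ by
\[
u(g)_{ABC}=(g_{AB}g_Ag_Bg_C)^{-1}u_{ABC},\qquad u(g)_{AB}=(g_Ag_B)^{-1}u_{AB},
\]
and $u(g)_S=u_S$ otherwise. The function $J_{u(g)}(H)$ is Lipschitz in $g$, uniformly in $x$, $u$ and $H\in\mathcal H$. Choose maximizers in \eqref{eq:minimax} at the points of a $1/k$-net in $K$, and average them with a smooth partition of unity at that scale. By concavity, this gives a smooth map $H\colon K\to\mathcal H$ with derivative bounded by $\poly(k)$ and
\[
J_{u(g)}(H(g))\ge\tau\delta-O(1/k).
\]
With $H=H(g)$, define $\Gamma\colon K\to K_\CC$ by
\[
\Gamma(g)_{AB}=g_{AB}(g_Ag_B)e^{H_{AB}}(g_Ag_B)^{-1},\qquad
\Gamma(g)_S=g_Se^{H_S}\quad(S=A,B,C).
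\]
Scaling $H$ to zero gives a homotopy from $\Gamma$ to the inclusion. Haar measure on $K$ is the restriction of a holomorphic form $\Omega$ of top degree on $K_\CC$, and $F\Omega$ is closed. By Stokes' theorem, $\int_KF\Omega=\int_K\Gamma^*(F\Omega)$. The image of $\Gamma$ stays in a fixed compact set, so the density of $\Gamma^*\Omega$ is at most $\poly(k)$.

It remains to bound $F(\Gamma(g))$. Each of its four scalar factors has modulus at most $\norm{e^{-H_S}v_{u(g)_S}}$, by the Cauchy--Schwarz inequality. The product of the four components of $\Gamma(g)$ is
\[
(g_{AB}g_Ag_Bg_C)\,e^{-H_{ABC}}\,E\,e^{-H_{BC}}.
\]
Moving the unitary in parentheses past $P^{u_{ABC}}$, we obtain
\[
\norm{F(\Gamma(g))}\le\norm E^k\prod_{S\in\cS}\norm{e^{-H_S}v_{u(g)_S}}.
\]
By Lemma~\ref{lem:single}(a) and \eqref{eq:product}, the logarithm of the right-hand side is at most
\[
k\bigl(584\tau^3-J_{u(g)}(H(g))\bigr)\le-k(\tau\delta-584\tau^3)+O(1)\le-k\delta^{3/2}/70+O(1).
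\]
Integrating and squaring proves the theorem.
\end{proof}

\subsection*{A remainder term for strong subadditivity}

The constant in the exponent does not depend on the dimensions. We can therefore insert Theorem~\ref{thm:decay} into the derivation of strong subadditivity \cite{LR} given in \cite{CSW}. The resulting remainder term involves only spectra, unlike those based on recovery maps \cite{FR}.

\begin{cor}
Let $r=\rr(\rho)$, and regard $r^\vee=(r_A,r_{AB},r_C,r_B,r_{ABC},r_{BC})$, padded with zeros, as a tuple of spectra for the local dimensions $(a,ab,c)$. Then
\[
S(\rho_{AB})+S(\rho_{BC})-S(\rho_B)-S(\rho_{ABC})\ge\delta(r^\vee)^{3/2}/35.
\]
\end{cor}

\begin{proof}
Let $x^\vee=(\alpha,\mu,\gamma,\beta,\lambda,\nu)$. The tetrahedral symmetry in \cite[Section~4]{CSW} states that
\[
\dim[\beta]\dim[\lambda]\,\HS{R(x)}^2=\dim[\mu]\dim[\nu]\,\HS{R(x^\vee)}^2.
\]
Take labels with $\bar x\to r$ as in Corollary~\ref{cor:rays}, and apply Theorem~\ref{thm:decay} to $x^\vee$. The claim follows because $\frac1k\log\dim[\xi]$ differs from the Shannon entropy of $\xi/k$ by $o(1)$ when the number of rows is bounded.
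\end{proof}

\section{Sums of matrices and optimality of the exponent}

We finally show that no power of $\delta$ smaller than $3/2$ can appear in Theorem~\ref{thm:decay}, even if the constant may depend on the dimensions.

\begin{thm}\label{thm:optimal}
Let $a=b=c=3$. There is a constant $C_0$ such that, for every $0<\varepsilon\le1$ and every sufficiently large multiple $k$ of $12$, some label $x$ of size $k$ satisfies
\[
\varepsilon/C_0\le\delta(\bar x)\le C_0\varepsilon,\qquad
\HS{R(x)}\ge\exp\bigl(-C_0k\,\delta(\bar x)^{3/2}\bigr).
\]
\end{thm}

We use two facts from \cite[Section~6]{CSW}. First, let $M_A,M_B,M_C$ be positive semidefinite $2\times2$ matrices with partial sums $M_S$, and suppose that $1-\tr M_{ABC}\ge\norm{M_{ABC}}$. Then the spectra $(1-\tr M_S,\spec M_S)$, padded with zeros, are compatible for $a=b=c=3$. Second, a recoupling coefficient of a unitary group equals the coefficient of $S_k$ obtained by replacing each diagram $\xi$ with $\xi'=(k-|\xi|,\xi)$. The proof there restricts the Clebsch--Gordan maps from $\U(k)$ to $S_k$, and it applies whenever all six $\xi'$ are Young diagrams.

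Let $k=12j$ and let $0\le q\le2j$ be an integer. Consider the label $x_q$ given by
\begin{gather*}
\alpha=\beta=\gamma=(10j,2j),\qquad\lambda=(6j,4j,2j),\\
\mu=(8j,3j,j),\qquad\nu=(8j,2j+q,2j-q).
\end{gather*}
Let $(U_{lq})_{l,q=0}^{2j}$ be the orthogonal recoupling matrix for three spins $j$ with total spin $j$, where $l$ and $q$ are the spins of $AB$ and $BC$. By the second fact, $\HS{R(x_q)}=|U_{jq}|$. We also need the distance of $\bar x_q$ from all of $\Sigma$, including the spectra that do not come from sums of matrices.

\begin{lem}\label{lem:distance}
If $\theta:=q^2/j^2-3\ge0$, then $\delta(\bar x_q)\asymp\theta$, with absolute constants.
\end{lem}

\begin{proof}
Write $x=x_q$ and $\delta=\delta(\bar x)$. Take vectors $\vec\jmath_A=-\vec\jmath_C$ and $\vec\jmath_B$ of length $j$, with an angle of $2\pi/3$ between $\vec\jmath_A$ and $\vec\jmath_B$. Put $M_X=(j+\vec\jmath_X\cdot\vec\sigma)/k$, where $\vec\sigma$ denotes the Pauli matrices. By the first fact, the spectra with $q$ replaced by $\sqrt3j$ are compatible. Hence $\delta=O(\theta)$.

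For the converse, we may assume that $\delta$ is small, since $\theta\le1$. Let $\rho$ attain the minimum that defines $\delta$. For $X=A,B,C$, let $|0\rangle_X$ be a top eigenvector of $\rho_X$, and put $\mathcal N=\sum_X(1-|0\rangle\langle0|_X)$. Let $\pi_i$ be the weight of $\rho$ on the eigenspace $\mathcal N=i$. Then
\[
1-\pi_0+\pi_2+2\pi_3=\tr\rho\mathcal N=\tfrac12+O(\delta),\qquad\pi_0\le\norm\rho\le\tfrac12+\delta.
\]
So $\pi_2,\pi_3=O(\delta)$ and $\pi_0=\frac12+O(\delta)$. The vector $z=(\rho-\pi_0)|000\rangle$ satisfies $\norm z^2\le\pi_0(\norm\rho-\pi_0)=O(\delta)$. Together with positivity, this shows that all off-diagonal blocks of $\rho$ with respect to $\mathcal N$ are $O(\sqrt\delta)$.

Let $\rho'$ be the block diagonal part of $\rho$. It is the average of $\rho$ under the product unitaries $e^{it\mathcal N}$, so $\rho_S-\rho_S'$ is orthogonal to $\rho_S'$. Thus $\HS{\rho_S}^2=\HS{\rho'_S}^2+O(\delta)$. Let $G$ be the block of $\rho$ on the space $\mathcal N=1$, which is $\CC^2_A\oplus\CC^2_B\oplus\CC^2_C$, and let $G_S$ be its principal submatrices. Then $\rho'_S=(1-\tr G_S)\oplus G_S+O(\delta)$, and $\tr G_X=\frac16+O(\delta)$. Therefore
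\begin{equation}\label{eq:purity}
\HS{G_S}^2=\sum_{i\ge2}\bar x_{S,i}^2+O(\delta)\qquad(S\in\cS).
\end{equation}

Let $z_1$ be the component of $z$ with $\mathcal N=1$. The compression of $\rho$ to $\mathcal N\le1$ has fourth eigenvalue at most $\delta$, and it dominates $\frac{\pi_0}2\oplus(G-\frac2{\pi_0}z_1z_1^\dagger)$. So the third eigenvalue of $G$ is $O(\delta)$, and by interlacing so is that of $G_{AC}$. Since $\tr G_{AC}=\frac13+O(\delta)$, we get $\HS{G_{AC}}^2\ge\frac1{18}-O(\delta)$. Insert this and \eqref{eq:purity} into the identity
\[
\HS{G_{AB}}^2+\HS{G_{BC}}^2+\HS{G_{AC}}^2=\HS G^2+\sum_{X=A,B,C}\HS{G_X}^2 .
\]
After multiplying by $144$, we find $10+(8+2q^2/j^2)+8\le32+O(\delta)$. That is, $\theta=O(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
The three-term recurrence for $6j$-symbols \cite{SG} says that $Y=U\diag(q(q+1))U^{\mathsf T}$ is tridiagonal, with
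\[
|Y_{l-1,l}|=\frac{l\,((2j+1)^2-l^2)}{2\sqrt{4l^2-1}}\ge\frac{4j^2-l^2}4.
\]
Put $n=\lfloor\varepsilon j\rfloor$ and $L=(3+\varepsilon/4)j^2$. Let $Q(y)=T_n(2y/L-1)$, where $T_n$ is the Chebyshev polynomial. Only the leading term of $Q$ contributes to $Q(Y)_{j-n,j}$. Hence
\[
|Q(Y)_{j-n,j}|\ge\frac12\prod_{i=0}^{n-1}\frac{3j^2+ij}{L}
\ge\frac12\Bigl(\frac{9+3(n-1)/j}{(3+\varepsilon/4)^2}\Bigr)^{n/2}\ge2
\]
for large $j$, where we paired the factors $i$ and $n-1-i$.

The same entry equals $\sum_qU_{j-n,q}\,Q(q(q+1))\,U_{jq}$. Since $|Q|\le1$ on $[0,L]$, the terms with $q(q+1)\le L$ contribute at most $1$ in absolute value. So there is a $q$ with $q(q+1)>L$ and
\[
|U_{jq}|\,Q(q(q+1))\ge\frac1{2j+1}.
\]
For large $j$, the number $\theta=q^2/j^2-3$ satisfies $\theta\ge\varepsilon/5$ and $q(q+1)-L\le\theta j^2$. Using $T_n(1+y)\le e^{n\sqrt{2y}}$ for $y\ge0$, we conclude that
\begin{equation}\label{eq:lower}
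\HS{R(x_q)}\ge\frac1{2j+1}\exp\bigl(-2\varepsilon j\sqrt\theta\bigr).
\end{equation}
By Lemma~\ref{lem:distance} and $\varepsilon\le5\theta$, this proves both lower bounds in the theorem. Finally, comparing \eqref{eq:lower} with Theorem~\ref{thm:decay} gives $\theta^{3/2}=O(\varepsilon\sqrt\theta+k^{-1}\log k)$. Hence $\delta(\bar x_q)=O(\varepsilon)$ for large $k$.
\end{proof}

\end{document}
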